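\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\GC}{\mathcal{GC}}
\newcommand{\mn}{\mathfrak{m}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\Leb}{Leb}

\title{A Triangular Proof of the Effective Sequential\\ Multiplicative Ergodic Theorem in Banach Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
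Zaidan recently proved a multiplicative ergodic theorem for a single sequence of Banach space operators, with estimates that depend only on how fast the volume growth rates converge. We give a short and elementary proof of this theorem, including its effective form. A random choice produces one flag of subspaces that nearly maximizes volume growth at all times, and the slow spaces are then found by back substitution along this flag. The proof needs no singular value decomposition, no limits in the Grassmannian and no matrix inversion. The same computation, started at a later time, gives Zaidan's temperedness estimate for angles.
\end{abstract}

\section{Introduction}\label{sec:intro}

The multiplicative ergodic theorem (MET) of Oseledets \cite{Os} sorts vectors by their exponential growth rate under a stationary product of linear maps. Raghunathan \cite{Ra} and Ruelle \cite{Ru79,Ru82} divided its proof into two parts. Kingman's theorem first shows that volumes have exact growth rates along almost every orbit. A deterministic theorem about one sequence of operators then turns these rates into a filtration by slow spaces. Their proofs of the deterministic part take place in Euclidean and Hilbert spaces.

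Zaidan \cite{Z} has now proved the deterministic part in arbitrary Banach spaces. His estimates are \emph{effective}: their constants depend only on the Lyapunov spectrum and on bounds for the finite-time deviations of norms and volumes. This sequential theorem is the basis of his METs on nonseparable spaces.

\subsubsection*{Main Contributions of this Paper}
We reprove the sequential theorem in two steps.
\begin{enumerate}[label=(\Alph*)]
\item We choose vectors $e_1,e_2,\ldots$ greedily, for all times at once. Up to a factor polynomial in $n$, the span $E_q$ of the first $q$ vectors has the largest volume growth of any $q$-dimensional subspace at every time $n$.
\item By maximality, every orbit stays close to the images of $E_q$. We subtract orbits starting in $E_q$, one exponent at a time, until a slow orbit remains. Each subtraction costs one geometric series.
\end{enumerate}
The outside tools are the Hahn--Banach and Fubini theorems, together with Auerbach's lemma for one statement about adjoints. We treat both one-sided sequential theorems of \cite{Z}. Its two-sided theorems, measurability theory and applications are not reproved here.

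\subsection{Statement of Results}

Let $T:X\to Y$ be a bounded operator between real Banach spaces, and let $E\subset X$ have dimension $q<\infty$. With $\Leb$ any Lebesgue measure on $E$, put
\begin{equation}\label{eq:det}
\det(T|E)=\frac{\Leb\{v\in E:\norm{v}\le 1\}}{\Leb\{v\in E:\norm{Tv}\le 1\}},
\qquad V_q(T)=\sup_{\dim E=q}\det(T|E).
\end{equation}
The determinant is $0$ when $T|_E$ is not injective. We set $\det(T|\{0\})=V_0(T)=1$, and $V_q(T)=0$ for $q>\dim X$. This is the determinant of \cite{Bl,Z}, defined there as the ratio by which $T$ multiplies Haar measures normalized to give all $q$-dimensional unit balls the same mass. For subspaces $E,F$ we write
\[
\sin\theta(E,F)=\inf\{d(v,F):v\in E,\ \norm v=1\},\qquad
\mn(T|_E)=\inf\{\norm{Tv}:v\in E,\ \norm v=1\}.
\]

Now let $A_n:\B_n\to\B_{n+1}$, $n\ge0$, be bounded operators between Banach spaces. Write $A_m^k=A_{m+k-1}\cdots A_m$ and $A^n=A_0^n$, where an empty product is the identity.

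\begin{assumption}\label{ass:one}
\begin{enumerate}[label=(\roman*)]
\item $\limsup_n\frac1n\log\norm{A_n}\le0$.
\item For each $q\ge1$, the limit $l_q=\lim_n\frac1n\log V_q(A^n)$ exists, and $l_1<\infty$.
\end{enumerate}
\end{assumption}

Put $l_0=0$. Let $\chi_q=l_q-l_{q-1}$ if $l_q>-\infty$, and $\chi_q=-\infty$ otherwise. The following is the main theorem of \cite{Z}.

\begin{thm}[Zaidan]\label{thm:main}
Under Assumption~\ref{ass:one}, the sequence $(\chi_q)$ is nonincreasing, and $l_\alpha:=\inf_q\chi_q=\inf_q l_q/q$. Suppose that $\chi_1>l_\alpha$. Let $\lambda_1>\lambda_2>\cdots$ be the values that $(\chi_q)$ takes finitely often, let $r\le\infty$ be their number and $m_s$ their multiplicities, and put $M_s=m_1+\cdots+m_s$. Then there are closed subspaces
\[
\B_0=F_1\supsetneq F_2\supsetneq\cdots\supsetneq F_\alpha
\]
with the following properties. Here $1\le s<r+1$ and $0<\eta\le1$, and when $r<\infty$ we write $F_{r+1}=F_\alpha$ and $\lambda_{r+1}=l_\alpha$.
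\begin{enumerate}[label=(\arabic*)]
\item $F_{s+1}$ has codimension $M_s$. If $r=\infty$, then $F_\alpha=\bigcap_sF_s$.
\item $\lim_n\frac1n\log\norm{A^n|_{F_s}}=\lambda_s$. Also $\limsup_n\frac1n\log\norm{A^n|_{F_\alpha}}\le l_\alpha$, and for $r<\infty$ the limit exists and equals $l_\alpha$.
\item If $\Ccal_s(\eta)=\{v\in F_s:d(v,F_{s+1})\ge\eta\norm v\}$ is not $\{0\}$, then
\[
\lim_{n\to\infty}\frac1n\log\inf_{0\neq v\in\Ccal_s(\eta)}\frac{\norm{A^nv}}{\norm v}=\lambda_s.
\]
\item If $\GC_s(\eta)=\{E\subset\B_0:\dim E=M_s,\ \sin\theta(E,F_{s+1})\ge\eta\}$ is nonempty, then
\[
\lim_{n\to\infty}\frac1n\log\inf_{E\in\GC_s(\eta)}\det(A^n|E)=m_1\lambda_1+\cdots+m_s\lambda_s=l_{M_s}.
\]
\end{enumerate}
\end{thm}

The second theorem of \cite{Z} concerns the slow spaces at later times.

\begin{assumption}\label{ass:two}
\begin{enumerate}[label=(\roman*)]
\item Every shifted sequence $(A_{m+n})_{n\ge0}$ satisfies Assumption~\ref{ass:one}, with the same exponents.
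\item If $l_q>-\infty$, then $|\log V_q(A_m^k)-kl_q|/(m+k)\to0$ as $m,k\to\infty$.
\item If $q$ is the first index with $l_q=-\infty$, then $\limsup_{m,k\to\infty}(\log V_q(A_m^k)+k\Delta)/(m+k)\le0$ for every $\Delta\in\R$.
\end{enumerate}
\end{assumption}

\begin{thm}[Zaidan]\label{thm:refined}
Suppose that Assumption~\ref{ass:two} holds and that $\chi_1>l_\alpha$. Let $F_s(m),F_\alpha(m)\subset\B_m$ be the spaces of Theorem~\ref{thm:main} for $(A_{m+n})_{n\ge0}$. Then $A_m$ maps each of them into the corresponding subspace of $\B_{m+1}$. Moreover, for $1\le s<r+1$:
\begin{enumerate}[label=(\arabic*)]
\item If $\GC_s(\eta)$ is nonempty, then
\[
\lim_{n\to\infty}\frac1n\log\inf_{E\in\GC_s(\eta)}\sin\theta(A^nE,F_{s+1}(n))=0.
\]
\item The annihilator $L_n\subset\B_n^*$ of $F_{s+1}(n)$ satisfies
\[
\lim_{n\to\infty}\frac1n\log\mn\big((A^n)^*|_{L_n}\big)=\lambda_s,\qquad
\lim_{n\to\infty}\frac1n\log\det\big((A^n)^*|L_n\big)=l_{M_s}.
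\]
\end{enumerate}
\end{thm}

Both theorems will follow from finite-time estimates. As in \cite{GS,Z}, these are phrased in terms of deviation bounds.

\begin{defn}\label{def:data}
Fix $1\le s<r+1$. A triple of real numbers $(\mu,\delta,H)$ is \emph{admissible} if $\lambda_{s+1}\le\mu<\lambda_s$, $0<10s\delta\le\lambda_s-\mu$, and
\begin{equation}\label{eq:D}
\log\norm{A_n}\le H+n\delta,\qquad |\log V_j(A^n)-nl_j|\le H+n\delta\qquad(n\ge0,\ 1\le j\le M_s).
\end{equation}
It \emph{controls time} $m$ if
\begin{equation}\label{eq:Dm}
\log V_{M_s+1}(A_m^k)\le H+k(l_{M_s}+\mu)+(m+k)\delta\qquad(k\ge0).
\end{equation}
\end{defn}

For $j\le M_s$, no $V_j(A^n)$ vanishes, since otherwise all later products would have rank less than $j$ and $l_j$ would be $-\infty$. So, for any $\mu$ and $\delta$ in the stated ranges, Assumption~\ref{ass:one} provides an $H$ for which the triple is admissible and controls time $0$. The parameter $\mu$ lets us treat $\lambda_{s+1}=-\infty$ together with the finite case.

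\begin{thm}[Effective estimates]\label{thm:effective}
In the setting of Theorem~\ref{thm:main}, let $(\mu,\delta,H)$ be admissible and control time $0$. There are a constant $C$, depending only on the triple and on $(\lambda_t,m_t)_{t\le s}$, and an integer $N$, depending only on these and on $\eta$, such that the following hold.
\begin{enumerate}[label=(\alph*)]
\item $\norm{A^n|_{F_{s+1}}}\le Ce^{n(\mu+7s\delta)}$ for all $n\ge0$.
\item If $n\ge N$, $d(v,F_{s+1})\ge\eta\norm v$ and $E\in\GC_s(\eta)$, then
\[
\norm{A^nv}\ge C^{-1}\eta\,e^{n(\lambda_s-3\delta)}\norm v,\qquad
\det(A^n|E)\ge C^{-1}\eta^{M_s}e^{n(l_{M_s}-2\delta)}.
\]
\item In the setting of Theorem~\ref{thm:refined}, if the triple also controls a time $n\ge N$, then $\sin\theta(A^nE,F_{s+1}(n))\ge C^{-1}e^{-8sn\delta}$ for all $E\in\GC_s(\eta)$.
\end{enumerate}
\end{thm}

With $\mu=\lambda_{s+1}$, part (a) is the effective estimate of \cite[\S1.1]{Z}, with $7s\delta$ in place of $7s^2\delta$. Part (c) uses an upper bound at the single index $M_s+1$, for all $k\ge0$. The angle estimate of \cite{Z} instead uses two-sided bounds at all indices up to $M_s+1$, for $k$ above a threshold.

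\subsection{Comparison with Previous Work}

\paragraph{Other proofs.}
To our knowledge, \cite{Z} contains the only earlier proof of Theorems~\ref{thm:main} and~\ref{thm:refined} in Banach spaces. It applies the approximate singular value decomposition of Blumenthal and Morris \cite{BM} to every product $A^n$, and shows that the resulting slow spaces converge in the Grassmannian. It then compares the spaces at different times in both directions, by an induction on spectral levels and a cofactor expansion modeled on Ruelle's \cite{Ru82}. Item (4) needs a further angle estimate, and Theorem~\ref{thm:refined} needs decompositions of the shifted products $A_m^k$. We replace all of these time-dependent decompositions by one fixed flag. The volume-based proofs of the MET in \cite{Bl,GTQ,Lee} use ergodic theory at each spectral level, so they do not apply to a single sequence.

\paragraph{Sources of the ideas.}
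In finite dimensions, studying growth through a triangular form is the classical method of Lyapunov, Perron and Oseledets; see \cite{Os,BP}, and see \cite{BV} for the relation between regularity and singular values. The series in Claim~\ref{claim:back} is of the usual Lyapunov--Perron type, as in the dynamical proofs of the MET \cite{Wa,Fi}. The volume inequalities of Section~\ref{sec:volume} are variants of those in \cite{Bl,GTQ}.

For a single operator, vectors of nearly maximal volume growth are chosen greedily in \cite{GTQ}. Our selection rule is the weak greedy rule of approximation theory, which \cite{DPW} also analyzes through determinants. Lemma~\ref{lem:random} is a weak form of a consequence of Ball's plank theorem \cite{Ball} used by M\"uller and Vr\v sovsk\'y \cite{MV}. Our proof of it is close to Noethen's Hilbert space argument \cite{No}. Noethen, also motivated by the MET, builds a common complement of a sequence of subspaces one dimension at a time. What we add is that a greedy choice made for all times at once gives a triangular form from which the whole Banach space theorem follows.

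\subsection{Structure of the Paper}
Section~\ref{sec:volume} contains the volume inequalities and the random choice. Section~\ref{sec:growth} proves the three theorems.

\subsection*{Notations and Conventions}
We write $f\lesssim_q g$ if $f\le C_qg$ for a constant depending only on $q$, and $f\approx_qg$ if this holds in both directions. The span of $y_1,\ldots,y_j$ is $\spn{y_1,\ldots,y_j}$, and $\log0=-\infty$.

\section{Volumes and a Random Vector}\label{sec:volume}

\subsection{Determinants and Distances}

Let $T:X\to Y$ be bounded and let $E\subset X$ have dimension $q$. Two properties are immediate from \eqref{eq:det}. Determinants are \emph{multiplicative}: $\det(ST|E)=\det(S|TE)\det(T|E)$ when $T|_E$ is injective. They are also \emph{monotone}: if $\norm{Sv}\ge c\norm{Tv}$ on $E$, then $\det(S|E)\ge c^q\det(T|E)$. Note too that $V_1(T)=\norm T$ and $V_q(T)\le\norm T^q$.

\begin{lem}[Base times height]\label{lem:base}
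If $E=E'\oplus\R v$ with $v\ne0$, then
\[
\det(T|E)\approx_q\det(T|E')\,\frac{d(Tv,TE')}{d(v,E')}.
\]
\end{lem}

\begin{proof}
Both sides vanish unless $T|_E$ is injective, so assume that it is. Let $p$ be a norm on $E$ with unit ball $K$. Put $K'=K\cap E'$ and $h=\min_{w\in E'}p(v-w)$. The slice $\{w\in E':w+tv\in K\}$ is empty for $|t|>1/h$. It always lies in a translate of $2K'$, and it contains a translate of $\frac12K'$ for $|t|\le1/(2h)$. By Fubini's theorem, $\Leb(K)\approx_q\Leb(K')/h$ for the product measure on $E'\oplus\R v$. Apply this to $p=\norm{\cdot}$ and to $p=\norm{T\,\cdot}$, and divide.
\end{proof}

\begin{cor}\label{cor:dist}
For every subspace $G\subset E$,
\begin{align}
\det(T|E)\,d(Tv,TE)&\lesssim_qV_{q+1}(T)\,d(v,E) &&(v\in X),\label{eq:upper}\\
\det(T|E)\,d(v,G)&\lesssim_qV_{q-1}(T)\,d(Tv,TG) &&(v\in E,\ q\ge1).\label{eq:lower}
\end{align}
\end{cor}

\begin{proof}
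For \eqref{eq:upper}, assume $v\notin E$ and apply Lemma~\ref{lem:base} to $E\oplus\R v$. For \eqref{eq:lower}, assume $v\notin G$. By Hahn--Banach, $E$ has a hyperplane $E'\supset G$ with $d(v,E')=d(v,G)$. Apply Lemma~\ref{lem:base} to $E'\oplus\R v$, and use $d(Tv,TE')\le d(Tv,TG)$.
\end{proof}

\begin{lem}\label{lem:hadamard}
Let $y_1,\ldots,y_{q-1}\in Y$, and put $a_j=\sup_{\norm v\le1}d(Tv,\spn{y_1,\ldots,y_{j-1}})$. Then $V_q(T)\lesssim_qa_1\cdots a_q$.
\end{lem}

\begin{proof}
For $q=1$, both sides equal $\norm T$. For $q\ge2$, let $\bar T$ be $T$ followed by the quotient map onto $Y/\spn{y_1}$. By induction, $V_{q-1}(\bar T)\lesssim_qa_2\cdots a_q$.

Choose $\phi\in Y^*$ with $\norm\phi\le1$ and $\phi(y_1)=\norm{y_1}$. If $\phi(y)=0$, then $\norm{ty_1}=|\phi(y-ty_1)|\le\norm{y-ty_1}$ for all $t$, so $\norm y\le2\,d(y,\spn{y_1})$. Any $q$-dimensional $E\subset X$ has a hyperplane $E'$ on which $\phi T=0$, and hence on which $\norm{Tw}\le2\norm{\bar Tw}$. Lemma~\ref{lem:base} and monotonicity now give
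\[
\det(T|E)\lesssim_q\norm T\det(T|E')\le2^{q-1}a_1V_{q-1}(\bar T).\qedhere
\]
\end{proof}

\subsection{One Vector for Many Seminorms}

\begin{lem}\label{lem:random}
Let $p_0,p_1,\ldots$ be continuous seminorms on a Banach space, and put $c_n=\sup_{\norm v\le1}p_n(v)$. There is a vector $e$ with $\norm e\le1$ such that $p_n(e)\ge\frac14(n+2)^{-4}c_n$ for every $n\ge0$.
\end{lem}

\begin{proof}
Choose $x_n$ with $\norm{x_n}\le1$ and $p_n(x_n)\ge c_n/2$. The weights $w_n=\frac1{(n+1)(n+2)}$ sum to $1$. Let
\[
e=\sum_{n\ge0}t_nw_nx_n,
\]
where the $t_n$ are independent and uniform on $[-1,1]$. Then $\norm e\le1$. Call $n$ \emph{bad} if $p_n(e)<\frac14w_n^2c_n$, which requires $c_n>0$. Fix all $t_k$ with $k\ne n$. If two values $t,t'$ of $t_n$ both make $n$ bad, then the triangle inequality gives $\frac12|t-t'|w_nc_n<\frac12w_n^2c_n$, that is, $|t-t'|<w_n$. So $n$ is bad with probability at most $w_n/2$. With probability at least $1/2$, no $n$ is bad.
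\end{proof}

\section{Growth Along a Fixed Flag}\label{sec:growth}

Assumption~\ref{ass:one} is in force throughout this section.

\subsection{Proof of Theorem~\ref{thm:main}}

We state two lemmas, deduce the theorem, and then prove the lemmas. The first lemma is step (A).

\begin{lem}\label{lem:flag}
There are subspaces $\{0\}=E_0\subset E_1\subset\cdots$ of $\B_0$, with $\dim E_q=\min(q,\dim\B_0)$, such that
\begin{equation}\label{eq:flag}
\det(A^n|E_q)\gtrsim_q(n+2)^{-4q}\,V_q(A^n)\qquad(n\ge0,\ q\le\dim\B_0).
\end{equation}
Moreover, the numbers $a_q(n)=\sup_{\norm v\le1}d(A^nv,A^nE_{q-1})$ satisfy $\frac1n\log a_q(n)\to\chi_q$ for every $q\ge1$.
\end{lem}

Since $a_{q+1}(n)\le a_q(n)$, the sequence $(\chi_q)$ is nonincreasing. Since $l_q/q$ is the average of $\chi_1,\ldots,\chi_q$, the two infima in Theorem~\ref{thm:main} agree.

Now assume $\chi_1>l_\alpha$. Fix $1\le s<r+1$ and an admissible triple $(\mu,\delta,H)$, and write
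\[
q=M_s,\qquad G_0=\{0\},\qquad G_t=E_{M_t}\quad(1\le t\le s).
\]
Note that $\chi_{q+1}=\lambda_{s+1}$, also when $s=r$. From here on, the constant in $\lesssim$ depends only on the triple and on $(\lambda_t,m_t)_{t\le s}$. Absorbing the polynomial in \eqref{eq:flag} into $e^{n\delta/2}$, we get from \eqref{eq:D} that
\begin{equation}\label{eq:detflag}
\det(A^n|E_j)\gtrsim e^{n(l_j-\frac32\delta)}\qquad(0\le j\le q).
\end{equation}
Then \eqref{eq:lower}, with $E=G_s$ and $G=\{0\}$, gives
\begin{equation}\label{eq:fast}
\norm{A^nv}\gtrsim e^{n(\lambda_s-\frac52\delta)}\norm v\qquad(v\in G_s).
\end{equation}
The flag does not depend on $\delta$, which can be arbitrarily small. Hence
\begin{equation}\label{eq:fastlimit}
\liminf_{n\to\infty}\frac1n\log\mn(A^n|_{G_s})\ge\lambda_s.
\end{equation}

We define the slow spaces directly, as the linear subspaces
\begin{equation}\label{eq:slow}
F_{s+1}(m)=\Big\{x\in\B_m:\limsup_{k\to\infty}\frac1k\log\norm{A_m^kx}<\lambda_s\Big\}.
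\end{equation}
The second lemma is step (B). Theorem~\ref{thm:main} needs only the case $m=0$.

\begin{lem}\label{lem:split}
Suppose that the triple controls time $m$. Then $\B_m=A^mG_s\oplus F_{s+1}(m)$, and the associated projection $Q_m$ onto $F_{s+1}(m)$ satisfies
\begin{equation}\label{eq:split}
\norm{A_m^kQ_m}\lesssim e^{k(\mu+7s\delta)+8sm\delta}\qquad(k\ge0).
\end{equation}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main} and of Theorem~\ref{thm:effective}(a), (b)]
Put $F_1=\B_0$ and $F_{s+1}=F_{s+1}(0)$. Let $F_\alpha=F_{r+1}$ if $r<\infty$, and $F_\alpha=\bigcap_sF_s$ otherwise. Take a triple that controls time $0$, and write $Q=Q_0$ and $P=I-Q$. These projections do not depend on the triple.

\medskip\noindent\textbf{Item (1).}
The spaces are nested by \eqref{eq:slow}. By \eqref{eq:split} with $k=0$, the projection $P$ is bounded. Its kernel $F_{s+1}$ is therefore closed, of codimension $\dim G_s=M_s$. In particular, the inclusions are strict.

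\medskip\noindent\textbf{Item (2).}
Restricting \eqref{eq:split} to $F_{s+1}$ gives Theorem~\ref{thm:effective}(a). In the other direction, $A^nv-A^nQv\in A^nG_s$ for all $v$, so
\[
a_{q+1}(n)\le\norm{A^nQ}\le\norm Q\,\norm{A^n|_{F_{s+1}}}.
\]
Letting $\delta\to0$ and $\mu\downarrow\lambda_{s+1}$ in the upper bound, and using Lemma~\ref{lem:flag} in the lower bound, we obtain $\frac1n\log\norm{A^n|_{F_{s+1}}}\to\lambda_{s+1}$. This includes $F_\alpha$ when $r<\infty$. The case of $F_1$ is the definition of $l_1$. When $r=\infty$, use $F_\alpha\subset F_s$ and $\lambda_s\to l_\alpha$.

\medskip\noindent\textbf{Item (3).}
Suppose that $d(v,F_{s+1})\ge\eta\norm v$. Then $\norm{Pv}\ge\eta\norm v$. By \eqref{eq:fast}, \eqref{eq:split} and $\mu+7s\delta\le\lambda_s-3\delta$,
\[
\norm{A^nPv}\gtrsim\eta\,e^{n(\lambda_s-\frac52\delta)}\norm v,\qquad
\norm{A^nQv}\lesssim e^{n(\lambda_s-3\delta)}\norm v.
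\]
So there is an $N$, depending only on the permitted data, such that
\begin{equation}\label{eq:compare}
\tfrac12\norm{A^nPv}\le\norm{A^nv}\le\tfrac32\norm{A^nPv}\qquad(n\ge N)
\end{equation}
for all such $v$. This proves the first estimate in Theorem~\ref{thm:effective}(b). Letting $\delta\to0$ gives the lower bound in item (3). The upper bound follows from item (2), since $\Ccal_s(\eta)\subset F_s$.

\medskip\noindent\textbf{Item (4).}
Let $E\in\GC_s(\eta)$. Every $v\in E$ satisfies $\norm{Pv}\ge\eta\norm v$ and \eqref{eq:compare}, and $P$ maps $E$ bijectively onto $G_s$. By monotonicity and multiplicativity, for $n\ge N$,
\[
V_q(A^n)\ge\det(A^n|E)\ge2^{-q}\det(A^nP|E)=2^{-q}\det(A^n|G_s)\det(P|E)\ge(\eta/2)^q\det(A^n|G_s).
\]
Together with \eqref{eq:detflag}, this proves the second estimate in Theorem~\ref{thm:effective}(b). Letting $\delta\to0$ gives item (4).
\end{proof}

\subsubsection*{Proof of Lemma~\ref{lem:flag}}

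Here $q\ge1$ is an arbitrary index. Suppose that $E_{q-1}$ has been chosen. If $E_{q-1}=\B_0$, put $E_q=\B_0$. Otherwise apply Lemma~\ref{lem:random} to the seminorms $p_n(v)=d(A^nv,A^nE_{q-1})$. We obtain $e_q$ with $\norm{e_q}\le1$ and
\[
d(A^ne_q,A^nE_{q-1})\ge\tfrac14(n+2)^{-4}a_q(n)\qquad(n\ge0).
\]
The case $n=0$ shows that $e_q\notin E_{q-1}$. Put $E_q=E_{q-1}\oplus\R e_q$.

For $q\le\dim\B_0$, apply Lemma~\ref{lem:base} $q$ times, using $d(e_j,E_{j-1})\le1$. Then apply Lemma~\ref{lem:hadamard} with $y_j=A^ne_j$. This gives
\[
V_q(A^n)\ge\det(A^n|E_q)\gtrsim_q(n+2)^{-4q}a_1(n)\cdots a_q(n)\gtrsim_q(n+2)^{-4q}V_q(A^n),
\]
which proves \eqref{eq:flag}. It also shows that $\frac1n\log(a_1(n)\cdots a_q(n))\to l_q$. The same limit holds for $q>\dim\B_0$, where the product and $V_q(A^n)$ both vanish.

As long as $l_{q-1}>-\infty$, subtracting consecutive limits gives $\frac1n\log a_q(n)\to\chi_q$. If $q_0$ is the first index with $l_{q_0}=-\infty$, then $a_q(n)\le a_{q_0}(n)$ for $q>q_0$. For such $q$ it follows that $\frac1n\log a_q(n)\to-\infty$ and $l_q=\chi_q=-\infty$. \qed

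\subsubsection*{Proof of Lemma~\ref{lem:split}}

We return to $q=M_s$. On each quotient $G_t/G_{t-1}$, all vectors grow at nearly the same rate: for $1\le t\le s$ and $v\in G_t$,
\begin{equation}\label{eq:block}
e^{n(\lambda_t-\frac52\delta)}\,d(v,G_{t-1})\lesssim d(A^nv,A^nG_{t-1})\lesssim e^{n(\lambda_t+\frac52\delta)}\,d(v,G_{t-1}).
\end{equation}
The left inequality is \eqref{eq:lower} with $E=G_t$ and $G=G_{t-1}$. The right inequality is \eqref{eq:upper} with $E=G_{t-1}$. In both we use \eqref{eq:D}, \eqref{eq:detflag} and $\chi_{M_t}=\chi_{M_{t-1}+1}=\lambda_t$. When $t=1$, the right inequality holds with $\delta$ in place of $\frac52\delta$, because $\norm{A^n}=V_1(A^n)$.

Call $(x_n)_{n\ge m}$ an \emph{orbit} if $x_n\in\B_n$ and $x_{n+1}=A_nx_n$.

\begin{claim}[Back substitution]\label{claim:back}
Let $1\le t\le s$ and $\nu\le\lambda_t-4\delta$. Suppose that an orbit satisfies $d(x_n,A^nG_t)\le Ke^{n\nu}$ for all $n\ge m$. Then there is $y\in G_t$ such that
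\[
d(x_n-A^ny,\,A^nG_{t-1})\lesssim Ke^{n(\nu+6\delta)}\qquad(n\ge m).
\]
When $t=1$, this holds with $\frac92\delta$ in place of $6\delta$.
\end{claim}

\begin{proof}
Write $x_n=A^ny_n+w_n$, with $y_n\in G_t$ and $\norm{w_n}\le Ke^{n\nu}$. Then
\[
A^{n+1}(y_{n+1}-y_n)=A_nw_n-w_{n+1},
\]
and by \eqref{eq:D} this vector has norm $\lesssim Ke^{n(\nu+\delta)}$. The left inequality in \eqref{eq:block} gives
\[
d(y_{n+1}-y_n,G_{t-1})\lesssim Ke^{n(\nu-\lambda_t+\frac72\delta)}.
\]
These bounds form a geometric series of ratio at most $e^{-\delta/2}$. So $y_n$ converges in $G_t/G_{t-1}$ to the class of some $y\in G_t$, and
\[
d(y_n-y,G_{t-1})\lesssim Ke^{n(\nu-\lambda_t+\frac72\delta)}.
\]
Finally, $x_n-A^ny=w_n+A^n(y_n-y)$. Apply the right inequality in \eqref{eq:block} to the last term.
\end{proof}

Let $x\in\B_m$, with orbit $x_n=A_m^{n-m}x$. By \eqref{eq:fast}, $A^m$ is injective on $G_s$. By \eqref{eq:D} and \eqref{eq:detflag},
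\[
\det(A_m^{n-m}|A^mG_s)=\frac{\det(A^n|G_s)}{\det(A^m|G_s)}\gtrsim e^{(n-m)l_q-\frac32n\delta-m\delta}.
\]
Now \eqref{eq:upper}, with $T=A_m^{n-m}$ and $E=A^mG_s$, and \eqref{eq:Dm} give
\[
d(x_n,A^nG_s)\lesssim e^{m(\delta-\mu)}\norm x\,e^{n(\mu+\frac52\delta)}\qquad(n\ge m).
\]

Apply Claim~\ref{claim:back} for $t=s,s-1,\ldots,1$, each time replacing the orbit $(x_n)$ by the orbit $(x_n-A^ny)$. At stage $t$ the exponent is $\nu=\mu+\frac52\delta+6(s-t)\delta$. It is at most $\lambda_t-4\delta$, because $\mu+10s\delta\le\lambda_s\le\lambda_t$. After the last stage the exponent is $\mu+(6s+1)\delta\le\mu+7s\delta$, and the distance to $A^nG_0=\{0\}$ is the norm. So the sum $z\in G_s$ of the $s$ corrections satisfies
\begin{equation}\label{eq:final}
\norm{A_m^k(x-A^mz)}\lesssim e^{m(\delta-\mu)}e^{(m+k)(\mu+7s\delta)}\norm x\le e^{k(\mu+7s\delta)+8sm\delta}\norm x\qquad(k\ge0).
\end{equation}
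Since $\mu+7s\delta<\lambda_s$, the vector $x-A^mz$ lies in $F_{s+1}(m)$. By \eqref{eq:fastlimit}, $F_{s+1}(m)$ meets $A^mG_s$ only in $0$. Hence $\B_m=A^mG_s\oplus F_{s+1}(m)$ and $Q_mx=x-A^mz$, and \eqref{eq:final} is \eqref{eq:split}. \qed

\begin{remark}
Finite-time slow spaces played no role, but their convergence to $F_{s+1}$ follows at once. Suppose that the triple controls time $0$, and that a unit vector $v$ satisfies $\norm{A^nv}\le Ke^{n(\mu+7s\delta)}$ at a single time $n$. Then \eqref{eq:fast} and \eqref{eq:split} give
\[
d(v,F_{s+1})\le\norm{Pv}\lesssim e^{-n(\lambda_s-\frac52\delta)}\big(\norm{A^nv}+\norm{A^nQv}\big)\lesssim(K+1)\,e^{-n(\lambda_s-\mu-10s\delta)}.
\]
\end{remark}

\subsection{Proof of Theorem~\ref{thm:refined}}

By Assumption~\ref{ass:two}(i), the slow spaces of the shifted sequences are the spaces \eqref{eq:slow} and their intersections. The vectors $x$ and $A_mx$ have the same growth rate, so these spaces are equivariant.

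Fix $s$, $\mu$ and $\delta$, and let $q=M_s$. Part (ii) or (iii) of Assumption~\ref{ass:two}, at the index $q+1$, gives an $m_0$ such that \eqref{eq:Dm} holds with $H=0$ whenever $m,k\ge m_0$. For $k<m_0$, Assumption~\ref{ass:one}(i) gives
\[
\log V_{q+1}(A_m^k)\le(q+1)\sum_{i<k}\log\norm{A_{m+i}}\le H'+m\delta,
\]
with $H'$ independent of $m$. So, for large $H$, one admissible triple controls time $0$ and all times $m\ge m_0$.

At any time $n$ that the triple controls, Lemma~\ref{lem:split} gives $\norm{I-Q_n}\lesssim e^{8sn\delta}$. Since $u=(I-Q_n)(u-f)$ for $u\in A^nG_s$ and $f\in F_{s+1}(n)$, we get
\begin{equation}\label{eq:angle}
e^{-8sn\delta}\norm u\lesssim d(u,F_{s+1}(n))\le\norm u\qquad(u\in A^nG_s).
\end{equation}

\medskip\noindent\textbf{Item (1).}
Let $v\in E\in\GC_s(\eta)$, and let $n\ge N$ be a controlled time. By equivariance, $A^nQv\in F_{s+1}(n)$. So \eqref{eq:angle} and \eqref{eq:compare} give
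\[
d(A^nv,F_{s+1}(n))=d(A^nPv,F_{s+1}(n))\gtrsim e^{-8sn\delta}\norm{A^nv}.
\]
This is Theorem~\ref{thm:effective}(c). Item (1) follows because $\sin\theta\le1$ and $\delta$ is arbitrarily small.

\medskip\noindent\textbf{Item (2).}
Let $T_n:\B_0/F_{s+1}\to\B_n/F_{s+1}(n)$ be the map induced by $A^n$. The dual of a quotient is isometric to the annihilator, and this identifies $(A^n)^*|_{L_n}$ with $T_n^*$. For large $n$, the quotient maps identify $A^n:G_s\to A^nG_s$ with $T_n$. By \eqref{eq:angle}, they distort norms only by subexponential factors. So the minimum norm and the determinant of $T_n$ have the same growth rates as those of $A^n|_{G_s}$.

The determinant of $A^n|_{G_s}$ has rate $l_q$, by \eqref{eq:flag}. Its minimum norm has rate $\lambda_s$: the lower bound is \eqref{eq:fastlimit}, and the upper bound holds because $G_s$ meets $F_s$ nontrivially, by counting dimensions.

It remains to pass to adjoints. Let $T$ be an isomorphism between $q$-dimensional normed spaces. Then $\mn(T^*)=\norm{T^{-1}}^{-1}=\mn(T)$. By Auerbach's lemma, each of the two spaces has coordinates in which $\norm\cdot_\infty\le\norm\cdot\le\norm\cdot_1$. The dual norms satisfy the same inequalities in the dual coordinates, so all four unit balls have volume between $2^q/q!$ and $2^q$. By \eqref{eq:det}, the determinants of $T$ and $T^*$ are therefore both within a factor $q!$ of the absolute determinant of the matrix of $T$. This proves item (2). \qed

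\begin{remark}
If the slow spaces are defined by \eqref{eq:slow}, the proof at level $s$ uses only Assumption~\ref{ass:one} and the upper bound for $V_{M_s+1}(A_m^k)$ in Assumption~\ref{ass:two}. The rest of Assumption~\ref{ass:two} can be dropped.
\end{remark}

\end{document}
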